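# Stability beyond orbital ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an atomic orbital ∞-category $T$, Nardin identified $T$-linear functors $C\to D$ with right exact functors from $C$ to $T$-spectrum objects in $D$. His hypothesis excludes compact Lie groups of positive dimension. We prove the theorem for a larger class of bases, which contains the orbit category of every compact Lie group. Stability is defined as the commutation of finite $T$-limits with finite $T$-colimits, and the stabilization exists even when $T$ is not atomic. We assume no presentability and no monoidal structure.

## 1. Introduction

### Previous results

Nardin [N, Theorem 7.4] proved that
$$\mathrm{Fun}^{\mathrm{rex}}(C,\mathrm{Sp}^T(D))\simeq \mathrm{Lin}(C,D)\tag{1}$$
when $T$ is atomic orbital, $C$ is pointed with finite $T$-colimits, and $D$ has finite $T$-limits. Cnossen, Lenz and Linskens extended his theory to atomic orbital subcategories [CLL1], and extended its semiadditive part to classes of truncated maps [CLL2]. As noted in [BL], neither extension captures equivariant spectra for compact Lie groups. Dotto–Moi [DM] and Hilman–Linskens [HL] compare semiadditivity with the invertibility of spheres, for finite groups and for certain atomic orbital bases respectively.

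For a compact Lie group $G$, the best results I know are these.

- Blumberg [B] treats functors from finite pointed $G$-complexes to pointed $G$-spaces. He shows that excision plus a Wirthmüller condition describes genuine $G$-spectra.
- Cnossen [C] shows that genuine $G$-spectra are initial among fibrewise stable, presentably symmetric monoidal $G$-categories in which compact $G$-spaces are twisted ambidextrous.
- Brink–Lenz [BL], following Linskens [L], define stability by inverting representation spheres and identify the free presentable stable objects.
- Hilman–Juran–Stewart [HJS] study the resulting smashing localizations of presentable $G$-categories and of small idempotent complete $G$-categories with finite $G$-colimits.

These results concern one particular source and target, or assume a monoidal structure, or build the spheres into the definition.

### New results

Call a presheaf on $T$ *finite* if it lies in the closure of the representables under finite colimits. Call a map $s\to t$ in $T$ *orbital* if $s\times_t t'$ is a finite coproduct of representables for every $t'\to t$ in $T$.

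**Definition 1.1.** A small ∞-category $T$ is *quasi-orbital* if

- (Q1) $s\times_t t'$ is finite for all $s\to t\leftarrow t'$ in $T$;
- (Q2) there is no infinite sequence $\cdots\to t_2\to t_1\to t_0$ of non-orbital maps.

Every orbital ∞-category is quasi-orbital. We say *rex* for having, or preserving, finite $T$-colimits, and *lex* for the dual notion (see §2).

**Definition 1.2.** A $T$-category is *$T$-stable* if it is rex, lex and fibrewise stable, and the interchange map
$$\iota(p,q)\colon q_!\,p'_*\longrightarrow p_*\,q'_!$$
is invertible for all $p\colon X\to t$ and $q\colon Y\to t$ with $X,Y$ finite. Here $p'$ and $q'$ are the projections from $X\times_tY$ to $Y$ and to $X$.

**Theorem A.** *Let $T$ be quasi-orbital.*

1. *A $T$-functor between $T$-stable $T$-categories is lex if and only if it is rex.*
2. *Let $D$ be lex, with idempotent complete fibres. There is a $T$-stable $\mathrm{Sp}^T(D)$ and a lex functor $\Omega^\infty\colon \mathrm{Sp}^T(D)\to D$ inducing an equivalence $\mathrm{Fun}^{\mathrm{lex}}(E,\mathrm{Sp}^T(D))\simeq\mathrm{Fun}^{\mathrm{lex}}(E,D)$ for every $T$-stable $E$.*

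A wide subcategory $P\subset T$ is *atomic orbital* [CLL1] if pullbacks of its maps along maps of $T$ are finite coproducts of maps in $P$, and the diagonals of its maps are summand inclusions. Call $(T,P)$ *admissible* if, in addition, $T$ satisfies (Q1) and there is no infinite sequence $\cdots\to t_1\to t_0$ of maps outside $P$. Then $T$ is quasi-orbital. The following pairs are admissible:

- any atomic quasi-orbital $T$, with $P$ the orbital maps (Nardin's case is $P=T$);
- the orbit category $\mathcal O_G$ of a compact Lie group, with $P$ the equivalences;
- the cone $(B\Gamma)^{\triangleright}$ for a finite loop space $\Gamma$, with $P$ the equivalences. This example comes with no representation spheres.

Let $C$ be pointed and rex, and let $f\in P$. Then $c$ is the summand of $f^*f_!c$ indexed by the diagonal. For a $T$-functor $F$, the projection onto this summand gives the *norm* $F(f_!c)\to f_*F(c)$.

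**Definition 1.3.** Let $C$ be pointed and rex, and let $D$ be lex. A $T$-functor $F\colon C\to D$ is *$T$-linear* if

- (L1) on each fibre it is reduced and sends pushouts to pullbacks;
- (L2) for $f\in P$, the norm $F(f_!c)\to f_*F(c)$ is invertible;
- (L3) for $f\notin P$, each $F(f_!c)$ is a retract of an object of the form $f_*d$.

**Theorem B.** *Let $(T,P)$ be admissible, let $C$ be pointed and rex, and let $D$ be lex with idempotent complete fibres. Then $\Omega^\infty$ induces the equivalence of $T$-categories (1).*

*A rex, lex, fibrewise stable $T$-category is $T$-stable if and only if its identity functor is $T$-linear.*

For $P=T$ idempotent completeness is unnecessary (Remark 5.4), and Theorem B is Nardin's theorem.

**Theorem C.** *Let $G$ be a compact Lie group, $T=\mathcal O_G$, and $P$ the equivalences.*

1. *Theorems A and B hold for every lex $D$. The stabilization of $G$-spaces is the $G$-category of genuine $G$-spectra.*
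2. *For $C$ pointed and rex, $D$ lex, and $F\colon C\to D$, the following are equivalent.*
   - *(a) $F$ is $G$-linear.*
   - *(b) $F$ satisfies (L1), and the Wirthmüller maps $F(\mathrm{ind}_H^Kc)\to \mathrm{coind}_H^KF(\Sigma^Lc)$, where $L=T_{eH}(K/H)$, are invertible for all closed $H\le K\le G$.*
   - *(c) $F$ is reduced, and $F(c)\to\Omega^VF(\Sigma^Vc)$ is invertible for all closed $H\le G$, all $H$-representations $V$, and all $c\in C(G/H)$.*
3. *A $G$-category is $G$-stable if and only if it is pointed and rex and all $\Sigma^V$ are invertible. Dually, this holds if and only if it is pointed and lex and all $\Omega^V$ are invertible.*

Condition (a) mentions neither spheres nor comparison maps. It asks only that $F$ be reduced and excisive, and send induced objects to retracts of coinduced ones. Even for finite $G$, this is a priori weaker than Nardin's hypothesis. We do not give a Mackey functor model for compact Lie groups.

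## 2. Conventions

A $T$-category is a functor $C\colon T^{\mathrm{op}}\to\mathrm{Cat}_\infty$, extended by limits to presheaves on $T$. We write $p^*$ for restriction along $p$, and $p_!,p_*$ for its adjoints. We write $C|_t$ for the restriction to $T_{/t}$. For $p\colon X\to t$, let $C^X$ be the $T_{/t}$-category $t'\mapsto C(X\times_tt')$.

The $T$-category of $T$-spaces is $\mathbf S$. The notation $\mathrm{Fun}(C,D)$ means the $T$-category whose fibre at $t$ consists of the $T_{/t}$-functors $C|_t\to D|_t$. Our hypotheses on $T$ pass to slices, so $\mathrm{Fun}^{\mathrm{rex}}$, $\mathrm{Fun}^{\mathrm{lex}}$ and $\mathrm{Lin}$ are full $T$-subcategories of it. We enlarge the universe when necessary to make given $T$-categories small.

A $T$-category is *rex* if:

- its fibres have finite colimits, preserved by restriction; and
- for every $p\colon X\to t$ with $X$ finite, $p_!$ exists and commutes with base change.

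Then $p_!$ also exists, compatibly with base change, for each map of presheaves whose pullbacks to representables are finite. A functor is rex if it preserves finite fibrewise colimits and these $p_!$. Allowing all small colimits and all $X$ gives *cocomplete* and *cocontinuous*.

**Cell induction.** If $X=\operatorname{colim}X_i$, then $C(X)=\lim C(X_i)$. Hence
$$p_!c\simeq\operatorname{colim}\,p_{i!}(c|_{X_i}),\qquad p_*c\simeq\lim\,p_{i*}(c|_{X_i}).$$
So existence, base change and preservation of $p_!$ or $p_*$ need only be checked for representable $X$. In particular our definitions agree with Nardin's for orbital $T$. In a fibrewise stable $T$-category all these functors are exact, so $\iota(p,q)$ need only be checked for representable $X$ and $Y$.

The map $\iota(p,q)$ is adjoint to $p^*q_!p'_*\simeq q'_!p'^*p'_*\to q'_!$, and it is compatible with base change. It is the comparison map both for $p_*\colon C^X\to C|_t$ to preserve $q_!$, and for $q_!\colon C^Y\to C|_t$ to preserve $p_*$. Thus $T$-stability is self-dual.

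We use four results from the literature.

**(F1)** [MW1] Limits and colimits in $\mathrm{Fun}(I,D)$ are computed pointwise when $D$ has them. So $\mathrm{Fun}(I,E)$ is $T$-stable if $E$ is. The Yoneda lemma holds, and $D\to\mathrm{PSh}(D):=\mathrm{Fun}(D^{\mathrm{op}},\mathbf S)$ is fully faithful and preserves limits.

**(F2)** [MW2] A $T$-category is *presentable* if it is cocomplete with presentable fibres. It is then complete. Presentable $T$-categories and cocontinuous functors form a closed symmetric monoidal ∞-category with unit $\mathbf S$. Over $T_{/t}$, one has $\mathbf S^X\otimes M\simeq M^X$, naturally in $X$ and $M$. The object $\mathbf S^X$ is self-dual, and the dual of $p^*$ is $p_!$ (see also [C, §2]).

**(F3)** [RS] A full subcategory of a presentable ∞-category that is closed under limits and $\kappa$-filtered colimits is presentable and reflective.

Consequently, a full $T$-subcategory of $\mathrm{Fun}(I,\mathbf S)$ closed under $T$-limits and fibrewise $\kappa$-filtered colimits is presentable and reflective as a $T$-category. Indeed, the left adjoints exist fibrewise, and their base change conditions are conjugate to those of the right adjoints.

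**(F4)** [CLL1, §4.6; N, §5 for $P=T$] Let $C$ be pointed and rex. The functors $C\to\mathbf S$ that are fibrewise semiadditive and satisfy (L2) are closed under finite $P$-indexed products. They form a $T$-category in which the norms $f_!\to f_*$, for $f\in P$, are invertible.

We also use an elementary observation.

**(V)** In a stable ∞-category, let $W$ be the cofibre of $x\to y$. If all maps from $x$ and from $y$ to shifts of $W$ are null, then $W=0$.

**Lemma 2.1.** *Let $E$ be $T$-stable and let $f\colon s\to t$ be a map in $T$. Each $f_!c$ is a retract of some $f_*d$. If $f\in P$, the norm $f_!c\to f_*c$ is invertible. Hence a rex functor $C\to E$ followed by a lex functor $E\to D$ is $T$-linear.*

*Proof.* We have $\iota(f,f)\colon f_!\mathrm{pr}_{2*}\simeq f_*\mathrm{pr}_{1!}$. The diagonal $\Delta$ is a section of $\mathrm{pr}_2$, so $c$ is a retract of $\mathrm{pr}_{2*}\mathrm{pr}_2^*c$. This proves the first claim. If $f\in P$, then $\Delta_*c=\Delta_!c$ is extension by zero, and $\iota(f,f)$ at this object is the norm. ∎

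## 3. Right exact functors are left exact

Theorem A rests on the following formal lemma, which replaces the use of norm maps.

**Lemma 3.1.** *In a symmetric monoidal bicategory, let $u\colon a\to b$ be a morphism between dualizable objects, and let $F\colon M\to N$ be any morphism. Suppose that $u\otimes M$ and $u\otimes N$ have right adjoints $R_M$ and $R_N$. Then the mate*
$$\beta\colon(a\otimes F)R_M\to R_N(b\otimes F)$$
*is invertible. Moreover, $u^\vee\otimes M$ has a left adjoint.*

*Proof.* For dualizable $x,y$ there is a *partial transposition*
$$\tau\colon \mathrm{Hom}(x\otimes M,y\otimes N)\simeq\mathrm{Hom}(x\otimes y^\vee\otimes M,N)\simeq\mathrm{Hom}(y^\vee\otimes M,x^\vee\otimes N).$$
It is pseudonatural in all four variables and sends $v\otimes F$ to $v^\vee\otimes F$. Thus
$$\tau\big((w\otimes F_2)\,A\,(v\otimes F_1)\big)\cong(v^\vee\otimes F_2)\,\tau(A)\,(w^\vee\otimes F_1),$$
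naturally in $A$ and compatibly with composition. We may therefore transpose any equation of 2-cells in which each 1-cell has at most one factor that is not a pure tensor.

Write $L$ for $u\otimes1$, $L'$ for $u^\vee\otimes1$, and $F$ for $1\otimes F$. Then $F$ commutes with $L$ and $L'$. Drop the subscripts $M,N$ and put $R'=\tau(R)$. The unit $\eta$ and counit $\varepsilon$ of $L\dashv R$ transpose to $\eta'\colon1\to L'R'$ and $\varepsilon'\colon R'L'\to1$.

The triangle identity $\varepsilon L\circ L\eta=1$ involves only one $R$. It transposes to
$$L'\varepsilon'\circ\eta'L'=1.\tag{2}$$
Define
$$\gamma'\colon R'F\xrightarrow{\eta'}R'FL'R'\cong R'L'FR'\xrightarrow{\varepsilon'}FR'.$$
The interchange law and (2), for $M$ and for $N$ respectively, give
$$F\varepsilon'\circ\gamma'L'=\varepsilon'F,\qquad L'\gamma'\circ\eta'F=F\eta'.$$
Transposing back, we obtain $\gamma\colon RF\to FR$ with
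$$F\varepsilon\circ L\gamma=\varepsilon F,\qquad\gamma L\circ\eta F=F\eta.$$
The mate satisfies $\varepsilon F\circ L\beta=F\varepsilon$ and $\beta L\circ F\eta=\eta F$. Hence
$$\varepsilon F\circ L(\beta\gamma)=\varepsilon F,\qquad(\gamma\beta)L\circ F\eta=F\eta.$$
By adjunction, $\beta\gamma=1$ and $\gamma\beta=1$.

Finally take $F=1_M$. Then $\beta=1$, so $\gamma'=1$. This is the second triangle identity for $R'\dashv L'$. ∎

**Proposition 3.2.** *Let $T$ be any small ∞-category and $p\colon X\to t$ any map of presheaves with $t\in T$. Let $M,N$ be presentable $T_{/t}$-categories for which $p_*\colon M^X\to M$ and $p_*\colon N^X\to N$ are cocontinuous. Then every cocontinuous $M\to N$ preserves $p_*$, and $p_!\colon M^X\to M$ has a left adjoint $T_{/t}$-functor.*

*Proof.* Apply Lemma 3.1 to $u=p^*\colon\mathbf S\to\mathbf S^X$, in the homotopy bicategory of (F2). ∎

From now on $T$ is quasi-orbital.

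**Lemma 3.3.** *Let $C$ be small, rex and fibrewise stable. Put $\widehat C(t)=\mathrm{Ind}(C(t))$.*

1. *$\widehat C$ is presentable, the inclusion $C\to\widehat C$ is rex, and $\widehat C\simeq\mathrm{Fun}^{\mathrm{lex}}(C^{\mathrm{op}},\mathbf S)$.*
2. *If $C$ is $T$-stable, then the inclusion is also lex, $\widehat C$ is $T$-stable, and $p_*\colon\widehat C^X\to\widehat C|_t$ is cocontinuous for finite $X$.*

*Proof.* (1) For $f$ in $T$, the functor $\mathrm{Ind}(f_!)$ is left adjoint to restriction. By cell induction $\widehat C$ has all $p_!$, and the inclusion preserves those with finite source. A base change map for $f_!$ is a transformation of colimit-preserving functors that is invertible on $C$. It is therefore invertible, and $\widehat C$ is presentable.

Consider the restricted Yoneda functor $\nu\colon\widehat C\to\mathrm{Fun}^{\mathrm{lex}}(C^{\mathrm{op}},\mathbf S)$. On the fibre at $t$ it has a retraction $\Gamma$, given by $(\Gamma F)(c)=F(c)(t)$ for $c\in C(t)$. This retraction is conservative, because $F(c)(s)\simeq(\Gamma F)(f_!c)$ for $f\colon s\to t$ and $c\in C(s)$.

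The map $\mathrm{Map}(\nu z,F)\to\mathrm{Map}(z,\Gamma F)$ is invertible for $z\in C(t)$ by the Yoneda lemma. It is then invertible for all $z$, since $\nu$ preserves filtered colimits. So $\nu$ is fully faithful with a conservative right adjoint, and is an equivalence.

(2) The right adjoint of restriction is $\mathrm{Ind}(f_*)$. By cell induction the inclusion is lex, and $p_*$ preserves fibrewise colimits for finite $X$. It remains to show that $\iota(p,q)$ is invertible in $\widehat C$. This needs an argument, because $C(X\times_tY)$ need not generate $\widehat C(X\times_tY)$.

By (Q2) and well-founded induction on $t$, assume the claim over the source of every non-orbital map to $t$. We may take $X$ and $Y$ representable.

If $q$ is orbital, then $\widehat C(X\times_tY)=\mathrm{Ind}(C(X\times_tY))$. Both functors preserve colimits, so the claim follows from the claim for $C$.

Suppose $q$ is not orbital. Let $W$ be the cofibre of $\iota(p,q)$ at an object $d$. By induction $q^*W=0$. The map $\iota(p,q)$ is invertible at $q'^*e$ for $e\in C(X)$. Since $X$ is representable, it is invertible at $q'^*e$ for all $e\in\widehat C(X)$. Take $e=q'_!d$. By a triangle identity, $p_*q'_!d$ is a retract of
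$$p_*q'_!q'^*e\simeq q_!p'_*q'^*e.$$
So both $q_!p'_*d$ and $p_*q'_!d$ are retracts of objects in the image of $q_!$. Since $q^*W=0$, (V) gives $W=0$. ∎

*Proof of Theorem A(1).* If $F\colon E\to E'$ is rex, then $\mathrm{Ind}(F)$ is cocontinuous. By Proposition 3.2 and Lemma 3.3 it preserves $p_*$ for finite $X$. So $F$ is lex. The converse follows by passing to opposites. ∎

## 4. The stabilization

**Lemma 4.1.** *There is a small $T$-stable $\mathbb F$ with a global section such that evaluation $\mathrm{Fun}^{\mathrm{lex}}(\mathbb F,E)\to E$ is an equivalence for every locally small $T$-stable $E$.*

*Proof.* Consider three ∞-categories of diagrams on $T^{\mathrm{op}}$:

- diagrams of small stable ∞-categories and exact functors;
- diagrams whose transition functors have left adjoints, with the transformations that commute with these adjoints;
- the same with right adjoints.

Each is presentable, and its forgetful functor to $T$-categories is a right adjoint ([BGT]; [HA, 1.1.4.4, 1.1.4.6, 4.7.4.18]). The same therefore holds for their fibre product over $T$-categories.

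The $T$-stable objects form the full subcategory of this fibre product where the base change and interchange maps are invertible. All morphisms preserve these maps. So the subcategory is closed under limits and sufficiently filtered colimits, and is reflective by (F3).

Let $\mathbb F$ be the free $T$-stable object on the terminal $T$-category. By Theorem A(1), its universal property applies to all lex functors. It extends to locally small targets, since these are filtered unions of small full $T$-stable subcategories. For every small $T$-category $I$ we get
$$\mathrm{Map}(I,\mathrm{Fun}^{\mathrm{lex}}(\mathbb F,E))\simeq\mathrm{Map}^{\mathrm{lex}}(\mathbb F,\mathrm{Fun}(I,E))\simeq\mathrm{Map}(I,E).\qquad∎$$

The next lemma passes from the target $\mathbf S$ to a general target.

**Lemma 4.2.** *Let $\mathcal H\subset\mathrm{Fun}(I,\mathbf S)$ be a $T$-stable full subcategory, closed under $T$-limits and fibrewise filtered colimits. Let $D$ be lex with idempotent complete fibres. Define*
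$$\mathcal H_D\subset\mathrm{Fun}(D^{\mathrm{op}},\mathcal H)\subset\mathrm{Fun}(I,\mathrm{PSh}(D))$$
*to consist of the functors with values in $D$. Then $\mathcal H_D$ is closed under finite $T$-limits and finite $T$-colimits in $\mathrm{Fun}(D^{\mathrm{op}},\mathcal H)$. In particular it is $T$-stable.*

*Proof.* Closure under finite $T$-limits is clear. It remains to treat $\Sigma$, and $f_!$ for $f\colon s\to t$ in $T$.

By (F3), $\mathcal H$ is presentable. By (Q1), $f_*$ and its base changes preserve filtered colimits in $\mathbf S$, and hence in $\mathcal H$. Since $\mathcal H$ is $T$-stable, $f_*\colon\mathcal H^s\to\mathcal H|_t$ is cocontinuous. By Proposition 3.2, $f_!$ has a left adjoint $T_{/t}$-functor $Q$. The functor $Q\colon\mathcal H(t)\to\mathcal H(s)$ preserves compact objects, because $f_!$ preserves colimits.

For $h\in\mathcal H(s)$, let $\langle h,-\rangle\colon\mathcal H|_s\to\mathbf S|_s$ be the corepresented functor. Applied pointwise to $F\in\mathcal H_D(s)$, it gives an object $\langle h,F\rangle\in\mathrm{PSh}(D)(s)$.

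*Claim: $\langle h,F\rangle\in D(s)$ when $h$ is compact.* Evaluation at $i\in I(r)$ is corepresented by some $h_i\in\mathcal H(r)$. The objects $g_!h_i$, for $g\colon r\to s$, are compact and jointly detect equivalences. So every compact object is a retract of a finite colimit of them. Now $\langle g_!h_i,F\rangle\simeq g_*F(i)$ lies in $D(s)$, which is closed under finite limits and retracts. This proves the claim.

It follows that $(\Sigma F)(i)\simeq\langle\Omega h_i,F\rangle$ lies in $D$. Thus $\mathcal H_D$ is closed under $\Sigma$. For $i\in I(t)$ we also have
$$(f_!F)(i)\simeq f_*\langle Qh_i,F\rangle\in D(t).\tag{3}$$

We must still check the values of $f_!F$ over each $t'\to t$. Consider the objects $Z$ over $t'$ with $(\Sigma^nZ)(i)\in D(t')$ for all $n\in\mathbb Z$ and $i\in I(t')$. They form a stable subcategory. By (3), it contains $g_!F'$ for all $g\colon r\to t'$ and $F'\in\mathcal H_D(r)$. By base change, (Q1) and cell induction, it contains $(f_!F)|_{t'}$. ∎

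*Proof of Theorem A(2).* Let $E$ be $T$-stable. By Lemma 3.3, $\mathcal H=\mathrm{Fun}^{\mathrm{lex}}(E,\mathbf S)$ is $T$-stable. It is closed under $T$-limits and, by (Q1), under filtered colimits. So $\mathcal H_D=\mathrm{Fun}^{\mathrm{lex}}(E,D)$ is $T$-stable by Lemma 4.2.

Define
$$\mathrm{Sp}^T(D):=\mathrm{Fun}^{\mathrm{lex}}(\mathbb F,D),$$
and let $\Omega^\infty$ be evaluation at the generator. This is $T$-stable by the case $E=\mathbb F$. We exchange variables, as in [HA, §1.4.2] and [N], and use Lemma 4.1:
$$\mathrm{Fun}^{\mathrm{lex}}(E,\mathrm{Sp}^T(D))\simeq\mathrm{Fun}^{\mathrm{lex}}(\mathbb F,\mathrm{Fun}^{\mathrm{lex}}(E,D))\simeq\mathrm{Fun}^{\mathrm{lex}}(E,D).\qquad∎$$

For the target $\mathrm{PSh}(D)$ the same proof works without Lemma 4.2, since $\mathrm{Fun}^{\mathrm{lex}}(E,\mathrm{PSh}(D))=\mathrm{Fun}(D^{\mathrm{op}},\mathcal H)$.

## 5. Linear functors

Let $(T,P)$ be admissible, and let $C$ be pointed and rex. In this section, "by induction on $t$" means that we assume the assertion over the source of every map to $t$ outside $P$.

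Let $M$ be a complete $T$-category. For a map of presheaves $p\colon X\to Y$, let $u\colon U\hookrightarrow Y$ be its image. Then $u_*$ is fully faithful. Call an object of $M(Y)$ *$p$-complete* if it lies in the image of $u_*$. The following properties are immediate.

- The $p$-complete objects contain the image of $p_*$ and are closed under limits and retracts.
- If $p$ factors through $p_1$, then $p$-complete objects are $p_1$-complete.
- A map between $p$-complete objects is invertible if $p^*$ inverts it.
- Completeness can be checked after base change to representables.
- If $p'$ is the base change of $p$ along $g$, then $g_*$ sends $p'$-complete objects to $p$-complete objects.

Call $F\colon C\to M$ *weakly linear* if it satisfies (L1) and (L2), and $F(f_!c)$ is $f$-complete for all $f\notin P$. These functors form a full subcategory $\mathrm{Lin}'(C,M)$ containing $\mathrm{Lin}(C,M)$.

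**Lemma 5.1.** *If $F$ is weakly linear and $p\colon X\to t$ has finite source, then $F(p_!c)$ is $p$-complete. Moreover, $\mathrm{Lin}'(C,M)$ is closed under $T$-limits in $\mathrm{Fun}(C,M)$.*

*Proof.* The first assertion holds when $X$ is empty or representable. For $X=X_1\sqcup_{X_0}X_2$ there is a cofibre sequence
$$p_!c\to p_{0!}\Sigma c\to p_{1!}\Sigma c\vee p_{2!}\Sigma c,$$
where restrictions of $c$ are understood. By (L1), $F(p_!c)$ is the fibre of a map $F(p_{0!}\Sigma c)\to F(p_{1!}\Sigma c)\times F(p_{2!}\Sigma c)$. So the assertion passes to pushouts.

Closure under fibrewise limits is clear. Let $g\colon Y\to t$ be any map of presheaves, and let $F$ be weakly linear over $Y$. Then $(g_*F)(c)=g_*F(g^*c)$, which satisfies (L1). For $f\colon s\to t$, with base change $f'$ to $Y$, we have
$$(g_*F)(f_!c)\simeq g_*F(f'_!c'),$$
where $c'$ is the restriction of $c$. This object is $f$-complete by the first assertion. For $f\in P$, the norm of $g_*F$ is $g_*$ applied to the norm of $F$ at $f'$, so it is invertible. By base change the same arguments apply over every $t'\to t$. ∎

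**Lemma 5.2.** *If $E$ is complete and $T$-stable, then $\mathrm{Lin}'(C,E)=\mathrm{Fun}^{\mathrm{rex}}(C,E)$.*

*Proof.* Rex functors are linear by Lemma 2.1. A weakly linear $F$ preserves finite fibrewise colimits by (L1). We show by induction on $t$ that $\theta\colon f_!Fc\to Ff_!c$ is invertible for all $f\colon s\to t$.

If $f\in P$, then $\theta$ followed by the norm of $F$ is the norm of $E$. Both norms are invertible, so $\theta$ is.

If $f\notin P$, then $f^*\theta$ is invertible by base change, cell induction and the inductive hypothesis. The source of $\theta$ is $f$-complete by Lemma 2.1, and the target is $f$-complete by assumption. So $\theta$ is invertible. ∎

**Lemma 5.3.** *The $T$-category $\mathcal H=\mathrm{Lin}'(C,\mathbf S)$ is $T$-stable.*

*Proof.* Each fibre is defined by the invertibility of a small set of transformations between accessible functors. By Lemma 5.1 and (F3), $\mathcal H$ is presentable, hence rex and lex. Its fibres are pointed, and $\Omega$ is inverse to precomposition with $\Sigma$. So they are stable.

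*Claim: let $p\colon X\to t$ have finite source, and let $Z\in\mathcal H(t)$ satisfy $p^*Z=0$. Then $\mathrm{Map}(p_*F,Z)$ is contractible for all $F\in\mathcal H(X)$.*

The functor $p_*F$ is a composite $\widetilde F\circ p^*$, where $\widetilde F$ is $C^X\xrightarrow{F}\mathbf S^X\xrightarrow{p_*}\mathbf S|_t$. The adjunction $p_!\dashv p^*$ between $C^X$ and $C|_t$ gives
$$\mathrm{Map}(\widetilde F\circ p^*,Z)\simeq\mathrm{Map}(\widetilde F,Z\circ p_!).$$
By Lemma 5.1, each value of $Z\circ p_!$ is complete for the relevant base change of $p$. It becomes terminal after restriction along that map, so it is terminal. This proves the claim.

We now prove that $\iota(p,q)$ is invertible, by induction on $t$. We may assume that $p$ and $q$ are maps in $T$.

If $p\in P$, then (F4) and Lemma 5.1 give $p_*\simeq p_!$ as $T_{/t}$-functors $\mathcal H^X\to\mathcal H|_t$. So $p_*$ preserves $q_!$.

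If $p\notin P$, let $W$ be the cofibre of $\iota(p,q)$ at $d$. By induction $p^*W=0$, and hence $p'^*q^*W=0$. By the claim, both
$$\mathrm{Map}(p_*q'_!d,\Sigma^nW)\quad\text{and}\quad\mathrm{Map}(q_!p'_*d,\Sigma^nW)\simeq\mathrm{Map}(p'_*d,\Sigma^nq^*W)$$
are contractible. So $W=0$ by (V). ∎

*Proof of Theorem B.* Put $M=\mathrm{PSh}(D)$. Weak linearity is a condition on limits, so it is checked pointwise in functor categories. Thus $\mathrm{Lin}'(C,M)=\mathrm{Fun}(D^{\mathrm{op}},\mathcal H)$, which is $T$-stable. Lemmas 5.2 and 4.1 give
$$\mathrm{Fun}^{\mathrm{rex}}(C,\mathrm{Sp}^T(M))=\mathrm{Lin}'(C,\mathrm{Sp}^T(M))\simeq\mathrm{Fun}^{\mathrm{lex}}(\mathbb F,\mathrm{Lin}'(C,M))\simeq\mathrm{Lin}'(C,M).\tag{4}$$
The composite is postcomposition with $\Omega^\infty$.

Consider (4) for $M=\mathbf S$. Rex functors are closed under filtered colimits, and $\Omega^\infty\colon\mathrm{Sp}^T(\mathbf S)\to\mathbf S$ preserves them. So $\mathcal H$ is closed under filtered colimits in $\mathrm{Fun}(C,\mathbf S)$. By Lemma 4.2, $\mathcal H_D$ is $T$-stable. The same lemma shows that $\mathrm{Sp}^T(D)$ is closed under finite $T$-colimits in $\mathrm{Sp}^T(\mathrm{PSh}(D))$.

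Now restrict (4) to those functors $C\times\mathbb F\to\mathrm{PSh}(D)$ that take values in $D$. We obtain
$$\mathrm{Fun}^{\mathrm{rex}}(C,\mathrm{Sp}^T(D))\simeq\mathrm{Fun}^{\mathrm{lex}}(\mathbb F,\mathcal H_D)\simeq\mathcal H_D.$$
Clearly $\mathrm{Lin}(C,D)\subset\mathcal H_D$. This equivalence and Lemma 2.1 give the reverse inclusion, which proves (1).

For the last assertion, one direction is Lemma 2.1. Conversely, let $E$ be rex, lex and fibrewise stable, with linear identity functor. We check $\iota(p,q)$ by induction on $t$, with $p,q$ in $T$.

If $q\in P$, then $q_!\simeq q_*$ as $T_{/t}$-functors, so $q_!$ preserves $p_*$. If $q\notin P$, then $q^*\iota(p,q)$ is invertible by induction. Apply Lemma 5.1 to $E\to\mathrm{PSh}(E)$. It shows that $q_!p'_*d$ is $q$-complete and that $q'_!d$ is $q'$-complete. So $p_*q'_!d$ is also $q$-complete, and $\iota(p,q)$ is invertible. ∎

**Remark 5.4.** Idempotent completeness was used only to show that $\mathcal H_D$ is closed under $\Sigma$ and $f_!$. In both applications, the ambient category $\mathrm{Fun}(D^{\mathrm{op}},\mathcal H)$ is $\mathrm{Fun}^{\mathrm{rex}}(I,\mathrm{Sp}^T(\mathrm{PSh}(D)))$, with $I=E$ or $I=C$. There $\Sigma$ is precomposition with $\Sigma$, so it preserves $\mathcal H_D$. For $f\in P$, the functor $f_!\simeq f_*$ also preserves $\mathcal H_D$. Hence the hypothesis can be dropped when $P=T$.

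## 6. Compact Lie groups

Presheaves on $\mathcal O_G$ are $G$-spaces, and the slice of $\mathcal O_G$ over $G/K$ is $\mathcal O_K$. A pullback of orbits is a compact smooth $G$-manifold, hence a finite $G$-CW complex [I]. Closed subgroups satisfy the descending chain condition. So $\mathcal O_G$, with $P$ the equivalences, is admissible.

Write $C(K)=C(G/K)$. For a $K$-representation $V$, let $\Sigma^V$ and $\Omega^V$ be the pointed tensor and cotensor with $S^V$. Let $a\colon c\to\Sigma^Vc$ be induced by $S^0\to S^V$.

Let $C$ be pointed and rex, and let $p\colon M\to *$ be a closed smooth $K$-manifold. Let $\pi_1,\pi_2$ be the projections of $M\times M$, and let $\rho_1,\rho_2$ be their restrictions to the complement of the diagonal. The map $\rho_1$ is a fibre bundle on every fixed point space. Its fibre $M\setminus x$ over $x\in M^H$ is equivalent to a finite $H$-complex. For $c\in C(M)$ define
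$$\kappa\colon p^*p_!c\simeq\pi_{1!}\pi_2^*c\longrightarrow\Theta c:=\mathrm{cofib}(\rho_{1!}\rho_2^*c\to\pi_{1!}\pi_2^*c).$$
Excision to an invariant disc around $x$ gives $x^*\Theta c\simeq\Sigma^{T_xM}x^*c$. For $f\colon K/H\to *$ we thus get $\kappa\colon f^*f_!c\to\Sigma^Lc$. Rex functors preserve this construction. The *Wirthmüller map* of $F$ is the adjoint $F(f_!c)\to f_*F(\Sigma^Lc)$ of $F(\kappa)$.

The next proposition uses the classical method of isotropy separation. For genuine $G$-spectra, part (2) is a form of the duality theorem of May–Sigurdsson [MS]. For presentably symmetric monoidal $G$-categories, compare [C].

**Proposition 6.1.** *Let $E$ be $G$-stable and $K\le G$ closed.*

1. *$\Sigma^V$ is invertible on $E(K)$ for every $K$-representation $V$.*
2. *For every closed smooth $K$-manifold $M$, the adjoint $w_M\colon p_!\to p_*\Theta$ of $\kappa$ is invertible. In particular $f_!\simeq f_*\Sigma^L$ for $f\colon K/H\to *$.*

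*Proof.* By Lemma 3.3 we may work in $\widehat E$. We induct on $K$. Let $\mathcal N\subset\widehat E(K)$ be the localizing subcategory generated by objects induced from proper subgroups. Its right orthogonal $\mathcal A$ consists of the objects that restrict to zero on all proper subgroups. Each $x$ lies in a cofibre sequence $n\to x\to\Phi x$, with $n\in\mathcal N$ and $\Phi x\in\mathcal A$.

(1) By fibrewise stability we may assume $V^K=0$. Both $\Sigma^V$ and $\Omega^V$ are cocontinuous $K$-functors, the latter by Lemma 3.3. So by induction the unit and counit of $\Sigma^V\dashv\Omega^V$ are invertible on $\mathcal N$.

The unit sphere $S(V)$ is built from finitely many cells with proper isotropy. Hence both functors restrict to the identity on $\mathcal A$, and the unit and counit are invertible there too. They are therefore invertible everywhere.

(2) By induction, the cofibre $W$ of $w_M$ at any object lies in $\mathcal A$. Define a $K$-category by $\mathcal A^\flat(X)=\mathrm{Fun}(X^K,\mathcal A)$, using the ordinary functor ∞-category. Its fibre is $\mathcal A$ at $K/K$ and zero at the other orbits, and it is $K$-stable.

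This $K$-category is right Kan extended from $K/K$, so $\Phi$ extends to a $K$-functor $\widehat E|_K\to\mathcal A^\flat$. The extension is rex, because $\Phi$ preserves colimits and kills properly induced objects. By Theorem A(1) it is lex. It therefore sends $w_M$ to the map
$$\operatorname{colim}_Nc\longrightarrow\lim_{x\in N}\,c(N|x).$$
Here $N=M^K$, $c\colon N\to\mathcal A$ is a local system, and $c(N|B)=\mathrm{cofib}(\operatorname{colim}_{N\setminus B}c\to\operatorname{colim}_Nc)$.

This map is invertible by ordinary Poincaré duality with local coefficients. To recall the proof, consider $c(N|B)\to\lim_{x\in B}c(N|x)$ for subcomplexes $B$ of a smooth triangulation of $N$. It is invertible when $B$ is empty or a simplex, and both sides satisfy Mayer–Vietoris. So it is invertible for $B=N$.

Thus $W\simeq\Phi W=0$. ∎

*Proof of Theorem C.*

**Removing idempotent completeness.** In the ambient category of Remark 5.4 we have $f_!\simeq f_*\Sigma^L$, and $\Sigma^L$ is precomposition with $\Sigma^L$. So $f_!$ preserves $\mathcal H_D$. Hence Theorems A and B hold for every lex $D$. As in their proof, $F\colon C\to D$ is linear if and only if $C\to\mathrm{PSh}(D)$ is weakly linear.

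**Part (2).** A reduced $F$ lifts uniquely to pointed objects of $D$. The map in (c) is adjoint to
$$S^V\to\mathrm{Map}(c,\Sigma^Vc)\to\mathrm{Map}(Fc,F\Sigma^Vc).$$
Its composite with $\Omega^VF(\Sigma^Vc)\to F(\Sigma^Vc)$ is $F(a)$.

If (a) holds, then $F$ is a rex functor to a $G$-stable category followed by a lex functor. So (b) and (c) follow from Proposition 6.1. The implication (b)⇒(a) is immediate.

Assume (c). The case $V=\mathbb R$ gives (L1), by [HA, 1.4.2.13]. Replace $D$ by $\mathrm{PSh}(D)$. We show by induction on $K$ that $F|_K$ is weakly linear.

Let $u\colon U\hookrightarrow *$ be the universal $K$-space for the family of proper subgroups. By induction and Lemma 5.1, $F'=u_*u^*(F|_K)$ is weakly linear. By (4) and Proposition 6.1 it satisfies (c). Let $Z$ be the fibre of $F|_K\to F'$ in the stable ∞-category of $K$-functors satisfying (L1). Then $Z$ satisfies (c) and restricts to zero on proper subgroups.

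If $V^K=0$, the map $\Omega^VZ(\Sigma^Vc)\to Z(\Sigma^Vc)$ is invertible, because $S(V)$ has proper isotropy. Hence $Z(a)\colon Z(c)\to Z(\Sigma^Vc)$ is invertible.

Let $f\colon K/H\to *$ with $H$ proper. The Peter–Weyl theorem, applied to $L^2(K/H)$, gives a representation $V$ with $V^K=0$ and $V^H\ne0$. Then $S^0\to S^V$ is $H$-equivariantly null, so $a$ is null on every $f_!c$. Thus $Z(a)$ is both null and invertible there, and $Z(f_!c)=0$.

So $Z$ is weakly linear. Weakly linear functors form a stable subcategory, which is closed under extensions. Hence $F|_K$ is weakly linear.

**Part (3).** One direction is Proposition 6.1. Conversely, let $E$ be pointed and rex, with all $\Sigma^V$ invertible. Then $E$ is fibrewise stable [HA, 1.4.2.27]. The presentable $G$-category $\widehat E$ is rex and lex, and all $\Sigma^V$ are invertible on it. Its identity functor satisfies (c), so it is linear. By Theorem B, $\widehat E$ is $G$-stable.

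By Proposition 6.1, $f_*\simeq f_!(\Sigma^L)^{-1}$, and this functor preserves $E$. So $E$ is closed under finite $G$-limits and finite $G$-colimits in $\widehat E$, and is $G$-stable. The dual criterion follows by passing to opposites.

**Genuine spectra.** Choose $G$-representations $V_1,V_2,\dots$ whose sum is a complete universe. The $G$-category of genuine spectra is
$$\mathbf{Sp}_G=\lim\big(\cdots\xrightarrow{\Omega^{V_2}}\mathbf S_*\xrightarrow{\Omega^{V_1}}\mathbf S_*\big).$$
Its fibre at $G/H$ is the ∞-category of genuine $H$-spectra, on which $\Omega^V$ is invertible for every $H$-representation $V$ ([LMS]; [GM, Appendix C]). It is pointed and lex, so it is $G$-stable by part (3).

Let $E$ be $G$-stable. On $\mathrm{Fun}^{\mathrm{lex}}(E,\mathbf S_*)\simeq\mathrm{Fun}^{\mathrm{lex}}(E,\mathbf S)$, postcomposition with $\Omega^{V_i}$ agrees with precomposition with $\Omega^{V_i}$, so it is invertible. Passing to the limit gives
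$$\mathrm{Fun}^{\mathrm{lex}}(E,\mathbf{Sp}_G)\simeq\mathrm{Fun}^{\mathrm{lex}}(E,\mathbf S).$$
This is the universal property of Theorem A(2). Hence $\mathbf{Sp}_G$ is the stabilization of $\mathbf S$. ∎
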